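\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\dual}{\sharp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\InfD}{\mathsf{D}^\infty}
\newcommand{\Dfd}{\mathsf{D}^\infty_{\mathrm{fd}}}
\newcommand{\Dper}{\mathsf{D}^\infty_{\mathrm{per}}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
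\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The Exact Range of Koszul Biduality for $A_\infty$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all sets of bidegrees with the following property: every local
augmented $A_\infty$-algebra whose reduced cohomology is locally finite and
lies in these bidegrees is $A_\infty$-isomorphic to its double Koszul dual.
The answer contains the Adams connected, connective and coconnective cases, as
well as new cases in which degrees of both signs occur. In the same range,
Koszul duality exchanges perfect and finite-dimensional modules. No
finiteness condition is placed on the Koszul dual.

We also compute the double Koszul dual of many algebras that are not locally
finite. An example shows that biduality can fail for an algebra that is
connected in the Adams grading, even if it and its Ext-algebra are
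finite-dimensional in each bidegree.
\end{abstract}

\subjclass[2020]{16E45, 16S37, 16S10}
\keywords{$A_\infty$-algebra, Koszul duality, derived equivalence, weak
algorithm}

\maketitle

\section*{Introduction}

The Koszul dual $E(A)$ of an augmented $A_\infty$-algebra $A$ over a field $k$
is the graded dual of its bar construction. Most uses of Koszul duality depend
on recovering $A$ as $E(E(A))$. This paper finds the exact range of degrees in
which that is always possible.

Lu, Palmieri, Wu and Zhang \cite[Theorem A]{LPWZ} state that
$A\simeq E(E(A))$ whenever $E(A)$ is locally finite, and they apply this to
Adams connected algebras. Booth \cite{Bo} pointed out an error in the proof.
Read literally, the statement also needs a further hypothesis
(Example~\ref{ex-small}). For singly graded algebras with locally finite
cohomology, biduality was proved by Booth \cite[Theorem D]{Bo} when
$H^{>0}A=0$ and $H^0A$ is local, and by Lurie \cite[Section 3.1]{Lu} when
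$H^{<0}A=0$ and $H^0A=k$. Avramov \cite{Av} and Fushimi \cite{Fu} obtained
derived equivalences for algebras with cohomology on one side of degree zero;
Fushimi allows several simple modules. In general the double dual is a kind of
completion \cite{DGI,Ef}, which Minamoto \cite{Mi} expressed as a homotopy
limit.

We grade by $G=\Z\times\Gamma$, where $\Gamma$ is any abelian group, and
differentials have degree $e=(1,0)$. The setting of \cite{LPWZ} is
$\Gamma=\Z$, and the singly graded setting is $\Gamma=0$. Let $I$ be the
augmentation ideal of $A$. The \emph{support} of $A$ is the set of $g\in G$
with $H^gI\neq0$. We call $A$ \emph{local} if $H^0A$, the component of degree
$0\in G$, is a local ring. Every Koszul dual is local, so this condition is
necessary for biduality.

Given $\Delta\subseteq G$, put $\Lambda=\{e-\delta\mid\delta\in\Delta\}$ and
let $P$ be the submonoid of $G$ generated by $\Lambda$. Consider two
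conditions on $\Delta$.
\begin{enumerate}
\item[(F)] For each $g\in G$, only finitely many $\lambda\in\Lambda$ satisfy
$g-\lambda\in P$.
\item[(N)] The degree $e$ is not a sum of two or more elements of $\Lambda$
(repetitions allowed).
\end{enumerate}
Both pass to subsets, and (F) is automatic for finite sets. Condition (N) says
that no operation $m_n$ on $HI$ with $n\geq3$ can have its output in the same
degree as one of its inputs.

\begin{maintheorem}\label{thmA}
For a subset $\Delta\subseteq G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\Delta$ satisfies \textup{(F)} and \textup{(N)}.
\item[(b)] Every local augmented $A_\infty$-algebra with locally finite
cohomology and with support in $\Delta$ is $A_\infty$-isomorphic to its double
Koszul dual.
\end{enumerate}
When they hold, the isomorphism is given by the natural map.
\end{maintheorem}

One direction is Theorem~\ref{thm-main}, and the other consists of
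Propositions~\ref{prop-F} and~\ref{prop-N}. The theorem applies to the Adams
connected and the strongly locally finite algebras of \cite{LPWZ}. For a single
grading it reads as follows.

\begin{maincorollary}\label{corB}
Let $\Gamma=0$. Then $\Delta\subseteq\Z$ has property \textup{(b)} of
Theorem~\ref{thmA} exactly in these cases:
\begin{enumerate}
\item[(a)] $\Delta\subseteq\Z_{\leq0}$;
\item[(b)] $\Delta\subseteq\Z_{\geq1}$;
\item[(c)] $\Delta\subseteq\Z_{\leq-1}\cup\{1\}$;
\item[(d)] $\Delta$ is a finite subset of $1+m\Z$ for some $m\geq2$.
\end{enumerate}
\end{maincorollary}

Cases (a) and (b) are the theorems of Booth and Lurie, and in case (d) all
operations on $HI$ vanish. Case (c) and the completeness of the list appear to
be new. The proof is in Section~\ref{sec-single}.

Write $\Dper(A)$ for the perfect derived category of right
$A_\infty$-modules, and $\Dfd(A)$ for the derived category of those with
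finite-dimensional cohomology. The next result extends
\cite[Theorem B]{LPWZ}, where $A$ is Adams connected and $HE(A)$ is
finite-dimensional.

\begin{maintheorem}\label{thmC}
Let $A$ be local, with locally finite cohomology and with support satisfying
\textup{(F)} and \textup{(N)}. Put $E=E(A)$. There are triangulated
equivalences
\[
\Dper(A)\cong\Dfd(E^{\op})\qquad\text{and}\qquad\Dfd(A)\cong\Dper(E^{\op}).
\]
\end{maintheorem}

See Section~\ref{sec-equiv} for the proof. The opposite appears because we
give $E$ the convolution product, so that the derived endomorphism algebra of
the right module $k_A$ is $E^{\op}$.

Both theorems rest on a statement about $\thick_A(k)$, the thick subcategory
generated by all shifts of $k_A$. Its first two parts have no finiteness
hypothesis.

\begin{maintheorem}\label{thmD}
Let $A$ be an augmented $A_\infty$-algebra, and let $\fm$ be the augmentation
ideal of $E(A)$.
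\begin{enumerate}
\item[(a)] If $A$ is local and its support satisfies \textup{(N)}, then
$\Dfd(A)=\thick_A(k)$.
\item[(b)] If $\Dfd(A)=\thick_A(k)$, then
$HE(E(A))\cong k\oplus(SH(\fm/\fm^2))^\dual$ as graded vector spaces.
\item[(c)] Let $A$ be minimal and locally finite, with support satisfying
\textup{(F)}. Then $\Dfd(A)=\thick_A(k)$ if and only if the natural map
$A'\to E(E(A'))$ is a quasi-isomorphism for every finite trivial extension
$A'$ of $A$ whose support satisfies \textup{(F)}.
\end{enumerate}
\end{maintheorem}

Here $S$ is suspension, $\dual$ is the graded dual, and a finite trivial
extension is one by a finite-dimensional bimodule, possibly zero. The three
parts are Corollary~\ref{cor-gen}, Theorem~\ref{thm-flat} and
Theorem~\ref{thm-ext}. When $HA$ is finite-dimensional, it is known that
$\Dfd(A)=\thick_A(k)$ implies biduality; see Booth, Goodbody and Opper
\cite[Section 2.3]{BGO}.

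One might hope to replace (F) by local finiteness of the Ext-algebra, which is
the homotopy invariant form of the hypothesis in \cite{LPWZ}. In
Section~\ref{sec-ci} we show that this is impossible.

\begin{maintheorem}\label{thmE}
Let $\Gamma=\Z$. There is a commutative bigraded algebra $A$, with $I$ in
positive Adams degrees, such that $A$ and $\Ext_A^*(k,k)$ are locally finite
but $A$ is not $A_\infty$-isomorphic to any Koszul dual.
\end{maintheorem}

Theorem~\ref{thmA} is optimal among conditions on the support. Individual
algebras outside its range may still satisfy biduality, and we do not classify
all of them.

Our method is to treat $E(A)$ as a ring of noncommutative power series. The
difficulty is to show that $\fm$ is $K$-flat, because degrees alone need not
order its generators so that the differential is triangular. We use Cohn's
inverse weak algorithm \cite[Section 2.9]{Co} to triangularize the differential
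on each finitely generated DG submodule.

Part I contains the background (Section~\ref{sec-back}), the triangularization
(Section~\ref{sec-series}) and the biduality theorem
(Section~\ref{sec-double}). Part II treats derived equivalences and trivial
extensions. Part III contains the counterexamples and the proof of
Corollary~\ref{corB}.

\part{Biduality for algebras}

\section{Background on the Koszul dual}\label{sec-back}

This section fixes notation and restates biduality in terms of $\fm$. For the
general theory of $A_\infty$-algebras and their modules we refer to
\cite{Ke,Le} and \cite[Sections 1 and 3]{LPWZ}.

\subsection{Conventions}

All objects are $G$-graded, all elements and bases are homogeneous, and shifts
are by arbitrary elements of $G$. Signs depend only on the first coordinate of
the degree. A graded space $M$ is \emph{locally finite} if each $M^g$ is
finite-dimensional. We put $(M^\dual)^g=\Hom_k(M^{-g},k)$ and
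$(SM)^g=M^{g+e}$.

Algebras and modules are strictly unital, and $A=k\oplus I$ is always
augmented. It is \emph{minimal} if $m_1=0$. By Kadeishvili's theorem, $A$ is
quasi-isomorphic to a minimal algebra. The bar construction $BA=T(SI)$
preserves quasi-isomorphisms, and quasi-isomorphic algebras have equivalent
derived categories. We may therefore pass to a minimal model when convenient.
For a DG algebra, $\InfD$ agrees with the usual derived category
\cite[Proposition 3.1]{LPWZ}.

A right DG module $N$ over a DG algebra $E$ is \emph{$K$-flat} if
$N\otimes_E-$ preserves acyclicity. Semifree modules are $K$-flat. The class of
$K$-flat modules is closed under homotopy retracts, directed unions, extension
of scalars, and extensions that split as graded modules.

\subsection{Power series}

Let $E=E(A)=(BA)^\dual$. Choose a basis of $SI$ and let $X$ be the set of its
coordinate functionals, which we call \emph{letters}. A basis element coming
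from $I^\delta$ gives a letter of degree $e-\delta$. Then $E^g$ consists of all
formal linear combinations, possibly infinite, of words of degree $g$ in $X$,
and the product is concatenation. The differential is a derivation that
commutes with infinite sums. An element of degree $0$ with nonzero constant
term is invertible.

The ideal $\fm$ consists of the series without constant term. By $\fm^2$ we
mean the set of \emph{finite} sums of products; no closure is taken. Taking
linear parts gives a surjective chain map
\[
\rho\colon\fm/\fm^2\longrightarrow V:=(SI)^\dual .
\]

If $A$ is minimal with support $\Delta$, then $\Lambda$ is the set of degrees
of letters, $P$ is the set of degrees of words, and $d$ strictly increases word
length. If moreover $A$ is locally finite and (F) holds, then only finitely
many letters occur in the words of a given degree. In that case
\begin{equation}\label{eq-free}
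\fm=\bigoplus_{x\in X}xE,\qquad\text{and $\rho$ is bijective.}
\end{equation}

We will also reverse the construction. Let $X$ be an alphabet with finitely
many letters in each degree. Let $d$ be a derivation of degree $e$ of the power
series algebra that commutes with infinite sums and satisfies
$dX\subseteq\fm$ and $d^2=0$. The coefficients of the series $dx$ are then, up
to sign, the structure constants of a locally finite $A_\infty$-algebra having
this Koszul dual.

\subsection{The biduality map}

Evaluation gives a natural DG algebra map $\Omega BA\to(BE)^\dual=E(E(A))$.
Its composite with the natural quasi-isomorphism $A\to\Omega BA$
\cite[Proposition 1.14]{LPWZ} is denoted by $\beta_A$.

\begin{definition}
We say that $A$ \emph{satisfies biduality} if $\beta_A\colon A\to E(E(A))$ is
a quasi-isomorphism.
\end{definition}

We have $BE=k\oplus SC$, where $C=\fm\otimes BE$ is the one-sided bar complex
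computing $\fm\otimes^L_Ek$. Hence
\begin{equation}\label{eq-double}
HE(E(A))\cong k\oplus(SHC)^\dual .
\end{equation}
Let $\pi\colon C\to\fm/\fm^2$ be the canonical map from the derived tensor
product to the ordinary one. The linear component of $A\to\Omega BA$ sends
$a\in I$ to the generator $\pm s^{-1}[a]$. So, up to sign and suspension, the
linear component of $\beta_A$ on $I$ is the transpose $SI\to C^\dual$ of
$\rho\pi$. This proves the following.

\begin{lemma}\label{lem-crit}
If $HA$ is locally finite, then $A$ satisfies biduality if and only if
$\rho\pi\colon\fm\otimes^L_Ek\to V$ is a quasi-isomorphism. \qed
\end{lemma}

\begin{lemma}\label{lem-nec}
Every Koszul dual $E=E(A)$ is local, and every nonzero element of $HE$ survives
in some finite-dimensional graded quotient algebra of $HE$.
\end{lemma}

\begin{proof}
A cocycle of degree $0$ with nonzero constant term is invertible, and its
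inverse is a cocycle. So $H^0E$ is local. Also, $HE$ is the graded dual of the
graded coalgebra $HBA$, which is the union of its finite-dimensional graded
subcoalgebras.
\end{proof}

\subsection{Finite-dimensional modules}

A right DG $E$-module is \emph{finite free} if its underlying graded module has
a finite basis. It is \emph{finite semifree} if it has a basis
$x_1,\dots,x_n$ with $dx_i\in\sum_{j<i}x_jE$ for all $i$. The next lemma is the
dual form of the usual description of $A_\infty$-modules as comodules.

\begin{lemma}\label{lem-mod}
The functor $\Phi(M)=(M\otimes BA)^\dual=M^\dual\otimes E$ on
finite-dimensional $A_\infty$-modules induces a triangulated anti-equivalence
from $\Dfd(A)$ to the homotopy category of finite free DG $E$-modules, with
$\Phi(k)=E$. Thus $\Dfd(A)=\thick_A(k)$ if and only if every finite free DG
$E$-module is a homotopy retract of a finite semifree one.
\end{lemma}

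\begin{proof}
The category $\InfD(A)$ is the homotopy category of $A_\infty$-modules, and
every module has a minimal model \cite{Ke,Le}. So each object of $\Dfd(A)$ is
represented by a finite-dimensional module. Module structures, morphisms and
homotopies are comodule differentials, morphisms and homotopies on the cofree
comodules $M\otimes BA$. They are determined by their components in
\[
\Hom_k(M\otimes BA,M')\cong\Hom_k(M'^\dual,M^\dual\otimes E).
\]
The right side parametrizes the corresponding data for free $E$-modules, and
the defining equations are dual to one another. This gives the
anti-equivalence. Finite semifree modules are built from shifts of $E$ and are
closed under shifts and cones. Their retracts therefore form the thick
subcategory generated by the shifts of $E$.
\end{proof}

\section{DG modules over power series algebras}\label{sec-series}

The goal of this section is Proposition~\ref{prop-tri}. We start with a graded
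version of Cohn's theorem that free power series rings are semifirs
\cite[Section 2.9]{Co}. The proof is his transduction argument, and it works
for an alphabet of any size.

\begin{lemma}\label{lem-cohn}
If $a_1,\dots,a_n$ are linearly dependent elements of a graded free right
$E$-module, then one of them is an $E$-linear combination of the others. The
same holds for left modules.
\end{lemma}

\begin{proof}
For $b\in E$ and a word $w$, let $b/w$ be the series whose coefficient at a
word $u$ is the coefficient of $b$ at $uw$. If no word occurring in $b$ is
shorter than $w$, then $(ab)/w=a(b/w)$ for all $a\in E$.

Let $\sum a_ib_i=0$ be a nontrivial homogeneous relation. Choose a shortest
word $w$ occurring in any $b_i$, and suppose that it occurs in $b_j$. Applying
$-/w$ in each coordinate gives $\sum a_i(b_i/w)=0$. The series $b_j/w$ has
nonzero constant term, so it is invertible and we can solve for $a_j$. The
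argument for left modules is symmetric.
\end{proof}

\begin{lemma}\label{lem-union}
Let $Q$ be a right DG $E$-module whose underlying graded module embeds in a
free module. Then $Q$ is a directed union of finite free DG submodules.
\end{lemma}

\begin{proof}
Any elements $x_1,\dots,x_n$ of $Q$ lie in the finitely generated DG submodule
$\sum x_iE+\sum(dx_i)E$. By Lemma~\ref{lem-cohn}, a minimal homogeneous
generating set of its underlying graded module is a basis.
\end{proof}

\begin{proposition}\label{prop-tri}
Let $A$ be minimal and local, with support satisfying \textup{(N)}. Then every
finite free DG $E$-module $N$ is finite semifree.
\end{proposition}

\begin{proof}
We use induction on the rank $n=\dim N/N\fm$, and assume $n>0$. It suffices to
find either a cocycle that belongs to a basis, or a DG submodule generated by a
nonempty proper subset of a basis. In both cases the submodule and the quotient
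are finite semifree by induction, and hence so is $N$.

If $dx\notin N\fm$ for some $x$, then $dx$ has an invertible coordinate, so it
is a cocycle belonging to a basis. We may thus assume that
$dN\subseteq N\fm$. Then $N=\Phi(M)$ for a finite-dimensional module $M$ with
$m_1=0$.

\emph{Step 1: there is a basis element that does not occur in its own
differential.} Choose $g$ with $M^g\neq0$. This is a finite-dimensional module
over the local ring $A^0$, whose radical is $I^0$. By Nakayama's lemma there is
a nonzero functional $x$ on $M^g$ that vanishes on $M^gI^0$. Extend it to a
basis $x=x_1,\dots,x_n$ of $M^\dual$, let $v_1,\dots,v_n$ be the dual basis of
$M$, and write $dx=\sum x_ja_j$. The series $a_1$ has degree $e$, so by (N) it
is linear. Its value on $[a]$, for $a\in I^0$, is $\pm x(v_1a)=0$. Hence
$a_1=0$.

\emph{Step 2: the differential of $x$ determines a DG submodule.} If $dx=0$ we
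are done. Otherwise, among all bases $y_1,\dots,y_n$ of $N$, choose one for
which
\[
dx=y_1b_1+\dots+y_rb_r
\]
with $r$ as small as possible. By Step 1, $1\leq r\leq n-1$.

The $b_j$ are left linearly independent. If they were not, then after
renumbering Lemma~\ref{lem-cohn} would give $b_r=\sum_{j<r}c_jb_j$. We would get
$dx=\sum_{j<r}(y_j+y_rc_j)b_j$, contrary to the choice of $r$.

Write $dy_j=\sum_ly_lc_{lj}$. For $l>r$, the coefficient of $y_l$ in the
equation $d^2x=0$ is $\sum_{j\leq r}c_{lj}b_j=0$. By independence, $c_{lj}=0$
whenever $j\leq r<l$. So $y_1,\dots,y_r$ generate a DG submodule.
\end{proof}

Passing to a minimal model and applying Lemma~\ref{lem-mod}, we obtain
Theorem~\ref{thmD}(a).

\begin{corollary}\label{cor-gen}
If $A$ is local and its support satisfies \textup{(N)}, then
$\Dfd(A)=\thick_A(k)$. \qed
\end{corollary}

\section{The double Koszul dual}\label{sec-double}

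We now compute the double dual and prove the positive half of
Theorem~\ref{thmA}.

\begin{theorem}\label{thm-flat}
Suppose that $\Dfd(A)=\thick_A(k)$.
\begin{enumerate}
\item[(a)] The right DG $E$-module $\fm$ is $K$-flat, and
$HE(E(A))\cong k\oplus(SH(\fm/\fm^2))^\dual$.
\item[(b)] If $HA$ is locally finite and the support of $A$ satisfies
\textup{(F)}, then $A$ satisfies biduality.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Every finite free DG $E$-module is $K$-flat by Lemma~\ref{lem-mod}. Since
$\fm\subseteq E$, Lemma~\ref{lem-union} shows that $\fm$ is a directed union of
such modules. So $\fm$ is $K$-flat and $\pi$ is a quasi-isomorphism. The formula
now follows from \eqref{eq-double}.

(b) Take $A$ minimal. Then $\pi$ is a quasi-isomorphism by (a), and $\rho$ is
bijective by \eqref{eq-free}. Apply Lemma~\ref{lem-crit}.
\end{proof}

\begin{theorem}\label{thm-main}
Suppose that $HA$ is locally finite and that the support of $A$ satisfies
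\textup{(F)} and \textup{(N)}. The following are equivalent.
\begin{enumerate}
\item[(a)] $A$ is local.
\item[(b)] $\Dfd(A)=\thick_A(k)$.
\item[(c)] $A$ satisfies biduality.
\item[(d)] $A$ is $A_\infty$-isomorphic to $E(E(A))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cor-gen} gives (a) $\Rightarrow$ (b), and
Theorem~\ref{thm-flat} gives (b) $\Rightarrow$ (c). The implication
(c) $\Rightarrow$ (d) is trivial, and Lemma~\ref{lem-nec} gives
(d) $\Rightarrow$ (a).
\end{proof}

\begin{remark}
Suppose, as in \cite[Theorem A]{LPWZ}, that $E(A)$ is locally finite. There are
then finitely many words in each degree, so $HA$ is locally finite and (F)
holds. Thus Theorem~\ref{thm-flat}(b) gives biduality as soon as
$\Dfd(A)=\thick_A(k)$.

If moreover $\Gamma=\Z$ and the Adams degrees of $I$ are all positive or all
negative, then (N) holds and $H^0A=k$. This includes the strongly locally
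finite algebras, by \cite[Lemma 2.2]{LPWZ}. If instead $\Gamma=0$, then local
finiteness of $E(A)$ forces $\Lambda\subseteq\Z_{>0}$ or
$\Lambda\subseteq\Z_{<0}$, so (N) holds again.
\end{remark}

\part{Biduality and modules}

\section{Koszul equivalences}\label{sec-equiv}

To prove Theorem~\ref{thmC} we need to know that $k$ also generates the
finite-dimensional modules over $E$. Corollary~\ref{cor-gen} does not give
this, because the support of $E$ need not satisfy (N).

\begin{proposition}\label{prop-Egen}
Under the hypotheses of Theorem~\ref{thmC},
$\Dfd(E^{\op})=\thick_{E^{\op}}(k)$.
\end{proposition}

\begin{proof}
Take $A$ minimal. Let $M$ be a left DG $E$-module with $0<\dim HM<\infty$. We
claim that
\begin{equation}\label{eq-action}
H(\fm\otimes_EM)\longrightarrow HM
\end{equation}
is not surjective.

Assume this for now. Since $\fm$ is $K$-flat, the map $M\to k\otimes_E^LM$ is
then nonzero on cohomology. Its target is a direct sum of shifts of the trivial
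left module. So there is a map from $M$ to a shift of $k$ that is surjective on
cohomology. Its fiber has smaller cohomology than $M$, and the proposition
follows by induction on $\dim HM$.

To prove the claim, let $U=P\cap(-P)$, a subgroup of $G$. By (F) and local
finiteness, only finitely many letters $u_1,\dots,u_r$ have degree in $U$. They
are cocycles. Indeed, a word in $du_i$ has length at least two, and multiplying
it by a word of degree $-\deg u_i$ would contradict (N). So the algebra $R$ of
power series in the $u_i$ consists of cocycles, and $\fu=\bigoplus u_iE$ is a
DG right ideal.

By \eqref{eq-free}, the quotient $Q=\fm/\fu$ is free on the remaining letters,
so it lies in degrees $P\setminus U$. By Lemma~\ref{lem-union} and
Proposition~\ref{prop-tri}, it is a directed union of finite semifree modules
with bases in these degrees. Let $D=\{g\mid H^gM\neq0\}$. It follows that
$H(Q\otimes_EM)$ lies in degrees $D+(P\setminus U)$.

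Preorder $G$ by declaring $h\leq g$ if $g-h\in P$, and let $g$ be minimal in the
finite set $D$. Then $g+U$ does not meet $D+(P\setminus U)$. Let $W\neq0$ be the
part of $HM$ in degrees $g+U$. The exact sequence
\[
0\to\fu\otimes_EM\to\fm\otimes_EM\to Q\otimes_EM\to0
\]
shows that in these degrees the image of \eqref{eq-action} is $\sum u_iW$. Now
$W$ is a finite-dimensional graded $R$-module, and every homogeneous element of
$R$ with nonzero constant term is invertible. The graded Nakayama lemma gives
$\sum u_iW\neq W$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $A'$ be any augmented $A_\infty$-algebra with $\Dfd(A')=\thick_{A'}(k)$.
By Lemma~\ref{lem-mod}, the finite free DG $E(A')$-modules are $K$-projective
and perfect. Since $\Dfd(A')$ is idempotent complete, $\Phi$ is an
anti-equivalence onto $\Dper(E(A'))$. Composing with the duality between
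perfect right and left modules gives
\[
\Dfd(A')\cong\Dper(E(A')^{\op}).
\]
By Corollary~\ref{cor-gen} we may take $A'=A$, which gives the second
equivalence. By Proposition~\ref{prop-Egen} we may take $A'=E^{\op}$. Then
$E(A')^{\op}\cong E(E)$ by \cite[Lemma 3.5]{LPWZ}, and $E(E)$ is
quasi-isomorphic to $A$ by Theorem~\ref{thm-main}. This gives the first
equivalence.
\end{proof}

\section{Trivial extensions}\label{sec-ext}

Here we show that the hypothesis of Theorem~\ref{thm-flat} is exactly what
makes biduality stable under trivial extensions. Condition (N) is not assumed.

Let $A$ be minimal. A \emph{finite trivial extension} of $A$ is a minimal
$A_\infty$-algebra $A'=A\oplus Y$, with $\dim Y<\infty$ and augmentation ideal
$I\oplus Y$, whose operations extend those of $A$ and preserve the weight
grading with $A$ in weight $0$ and $Y$ in weight $1$. Dually, $E'=E(A')$ is
obtained from $E$ by adjoining finitely many new letters, and each word in the
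differential of a new letter contains exactly one new letter. We write $\fm'$
for the augmentation ideal of $E'$.

\begin{theorem}\label{thm-ext}
Let $A$ be minimal and locally finite, with support satisfying \textup{(F)}.
The following are equivalent.
\begin{enumerate}
\item[(a)] $\Dfd(A)=\thick_A(k)$.
\item[(b)] Every finite trivial extension of $A$ whose support satisfies
\textup{(F)} satisfies biduality.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b). By \eqref{eq-free}, $\fm'$ is free on the old and new
letters. The old letters generate a DG submodule isomorphic to
$\fm\otimes_EE'$. The quotient has the form $N\otimes_EE'$, where $N$ is a
finite free DG $E$-module on the new letters. Both $\fm$ and $N$ are $K$-flat
over $E$, by Theorem~\ref{thm-flat} and Lemma~\ref{lem-mod}. Hence $\fm'$ is
$K$-flat over $E'$. Now use \eqref{eq-free} and Lemma~\ref{lem-crit}.

(b) $\Rightarrow$ (a). If $e\notin P$, then (N) holds and $A^0=k$, so
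Corollary~\ref{cor-gen} applies. Assume that $e\in P$. Let $Z=\Phi(M)$, with
$M$ minimal and finite-dimensional. By Lemma~\ref{lem-mod} it suffices to show
that $Z$ is a homotopy retract of a finite semifree module.

The DG module $Z$ splits according to the cosets of the group $P-P$, so we may
assume that it lies in a single coset. After a shift, it has a basis
$z_1,\dots,z_n$ with degrees in $P$. Likewise, some shift $Z'$ of the left DG
module $\Hom_E(Z,E)$ has a basis $z'_1,\dots,z'_n$ with degrees in $P$. Adjoin
the $z_i$ and $z_i'$ to $E$ as new letters, with the differentials they have in
$Z$ and $Z'$. This defines a finite trivial extension $A'$. Its support
satisfies (F), because $P$ is unchanged and $\Lambda$ gains finitely many
elements.

Inside $\fm'$ we have subcomplexes
\[
Z=\bigoplus z_iE,\qquad Z'=\bigoplus Ez_j',\qquad
Z\otimes_EZ'=\bigoplus z_iEz_j'.
\]
The last is a shift of $\Hom_E(Z,Z)$. Let $\zeta\in\fm'$ be the cocycle
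corresponding to the identity of $Z$. Define maps
\[
\epsilon\colon E'\to E,\qquad\sigma\colon\fm'\to Z,\qquad
\tau\colon\fm'\to Z',\qquad\nu\colon\fm'\to Z\otimes_EZ'
\]
by deleting all words that are not in the target. These are chain maps. Indeed,
$d$ preserves the pattern of primed and unprimed new letters in a word, and it
preserves the property of beginning, or of ending, with an old letter. For
$a,b\in\fm'$ and $c\in E'$, inspection of words gives
\begin{equation}\label{eq-proj}
\sigma(ac)=\sigma(a)\epsilon(c),\qquad\tau(cb)=\epsilon(c)\tau(b),\qquad
\nu(ab)=\sigma(a)\tau(b).
\end{equation}

Let $p\colon F\to\fm'$ be a semifree resolution over $E'$, and let $f\in F$ be
a cocycle with $p(f)$ cohomologous to $\zeta$. The linear part of $\zeta$ is
zero. By (b) and Lemma~\ref{lem-crit}, the class of $f$ in $H(F/F\fm')$ is
therefore zero. After changing $f$ by a coboundary, we have
$f\in F\fm'=F\otimes_{E'}\fm'$.

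Put $F_0=F\otimes_{E'}E$, a semifree $E$-module. By \eqref{eq-proj}, $\sigma p$
induces a DG module map $\phi\colon F_0\to Z$, and the restriction of $\nu p$
to $F\fm'$ factors as
\[
F\otimes_{E'}\fm'\xrightarrow{\ 1\otimes\tau\ }F_0\otimes_EZ'
\xrightarrow{\ \phi\otimes1\ }Z\otimes_EZ'.
\]
Since $\nu(\zeta)=\zeta$, the class of $\zeta$ is in the image of
$H(\phi\otimes1)$. Up to a shift, $\phi\otimes1$ is the map
$\Hom_E(Z,F_0)\to\Hom_E(Z,Z)$. So the identity of $Z$ factors through $F_0$ up
to homotopy. As $Z$ is finitely generated, it factors in this way through a
finite semifree submodule of $F_0$.
\end{proof}

\part{Sharpness and examples}

\section{Necessity of the two conditions}\label{sec-sharp}

The next two propositions complete the proof of Theorem~\ref{thmA}. In both,
the algebra is minimal, the product $m_2$ vanishes on $I$, and $\dim I^g\leq2$
for all $g$. In particular it is local and locally finite.

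\begin{proposition}\label{prop-F}
If $\Delta$ fails \textup{(F)}, then there is such an algebra $A$ with support
in $\Delta$ and $HE(E(A))\not\cong HA$.
\end{proposition}

\begin{proof}
Choose $g\in G$ and distinct $\lambda_1,\lambda_2,\ldots\in\Lambda$ with
$g-\lambda_i\in P$. Take a letter $t_\lambda$ of degree $\lambda$ for each
$\lambda\in\Lambda$, and a further letter $v_i$ of degree $\lambda_i$ for each
$i$. Let $A$ be the algebra corresponding to $d=0$. Choose a word $w_i$ in the
$t_\lambda$ of degree $2(g-\lambda_i)$, and put
\[
\zeta=\sum_{i\geq1}v_iw_iv_i\in E^{2g}.
\]

We claim that $\zeta\notin\fm^2$. Suppose that $\zeta=\sum_{j=1}^ra_jb_j$ with
$a_j,b_j\in\fm$. Let $v_ia_{ij}$ be the part of $a_j$ consisting of words
$v_iu$, where $u$ is a word in the $t_\lambda$. Similarly let $b_{jl}v_l$ be the
part of $b_j$ consisting of words $uv_l$. Comparing the coefficients of the
words $v_iuv_l$ gives
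\[
\sum_{j=1}^ra_{ij}b_{jl}=\delta_{il}w_i\qquad(1\leq i,l\leq r+1).
\]
Send to zero all $t_\lambda$ not occurring in $w_1,\dots,w_{r+1}$, and let the
others commute. Over a commutative power series ring we obtain a square matrix
of size $r+1$ with nonzero determinant that factors through a free module of
rank $r$. This is impossible, so the claim holds.

Thus the surjection $\rho$ has a nonzero kernel in degree $2g$. Since $d=0$,
the map $HC\to\fm/\fm^2$ is surjective. Hence $\dim H^{2g}C>\dim V^{2g}$. By
\eqref{eq-double}, $HE(E(A))$ is strictly larger than the finite-dimensional
space $HA$ in degree $e-2g$.
\end{proof}

\begin{proposition}\label{prop-N}
If $\Delta$ fails \textup{(N)}, then there is such an algebra $A$, of finite
dimension and with support in $\Delta$, for which
$\dim HE(E(A))=\dim HA-1$.
\end{proposition}

\begin{proof}
Write $e=\lambda_0+\dots+\lambda_r$ with $r\geq1$ and $\lambda_i\in\Lambda$.
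Take a letter $t_\lambda$ of degree $\lambda$ for each $\lambda$ in the set
$\{\lambda_1,\dots,\lambda_r\}$, say $s$ letters in all, and one more letter
$x$ of degree $\lambda_0$. Put $w=t_{\lambda_1}\cdots t_{\lambda_r}$ and
$\alpha=xw$, so that $\deg\alpha=e$. Define
\[
dt_\lambda=0,\qquad dx=-xwx=-\alpha x.
\]
Then $d\alpha=-\alpha^2$. So $d(\alpha^nx)$ is $-\alpha^{n+1}x$ for even $n$
and is $0$ for odd $n$. In particular $d^2=0$. The resulting algebra $A$ has
dimension $s+2$. Its operations $m_1$ and $m_2$ vanish on $I$, because $xwx$ has
length at least three.

Every word containing $x$ is uniquely of the form $p\,\alpha^nx\,q$, where $p$
does not contain $x$ and $q$ does not begin with $wx$. No word of $dq$ begins
with $wx$ either, since $d$ does not change the initial segment of a word up to
and including its first $x$. Set
\[
h(p\,\alpha^nx\,q)=
\begin{cases}
-(-1)^{\deg p}\,p\,\alpha^{n-1}x\,q&\text{if $n$ is odd,}\\
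0&\text{if $n$ is even.}
\end{cases}
\]
This extends to infinite sums. On series all of whose words contain $x$ we have
$dh+hd=1$, since the terms involving $dq$ cancel.

Hence setting $x=0$ is a quasi-isomorphism from $E$ to the power series algebra
$E_0$ on the $t_\lambda$, with zero differential. The augmentation ideal of
$E_0$ is free of rank $s$, so $\dim HE(E)=\dim HE(E_0)=s+1$.
\end{proof}

\section{Some examples}\label{sec-ex}

\subsection{Algebras with locally finite Koszul dual}

\begin{example}\label{ex-small}
The Koszul dual of $k\times k$ is $k[x]$, with $\deg x=e$ and $dx=\pm x^2$. It
is locally finite and, as is well known, quasi-isomorphic to $k$ (see
\cite[Section 3.1]{Bo}). So the double dual of $k\times k$ is $k$.

For $\Gamma=\Z$, locality does not repair this. In the proof of
Proposition~\ref{prop-N}, take two letters $x$ and $t$ of degrees $(1,1)$ and
$(0,-1)$, with $dx=-xtx$. The degree of a word determines how often each letter
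occurs, so $E(A)$ is locally finite. The algebra $A$ is three-dimensional with
$H^0A=k$, but $HE(E(A))$ is two-dimensional.
\end{example}

\subsection{A single grading}\label{sec-single}

\begin{proof}[Proof of Corollary~\ref{corB}]
Here $e=1$ and $\Lambda=1-\Delta$. If $\Lambda\subseteq\Z_{\leq0}$, then (F) and
(N) both hold; this is case (b). If $\Lambda\subseteq\Z_{\geq0}$, then (F)
holds, and (N) holds unless $\Lambda$ contains both $0$ and $1$. This gives
cases (a) and (c).

If $\Lambda$ has elements of both signs, then $P$ is a subgroup $m\Z$ with
$m\geq1$. In this situation (F) says that $\Lambda$ is finite, and (N) says
that $m\geq2$. Finally, every set as in (d) satisfies both conditions. Now apply
Theorem~\ref{thmA}.
\end{proof}

\subsection{A complete intersection}\label{sec-ci}

The following algebra has a nonzero element that is divisible by variables of
arbitrarily negative degree.

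\begin{proof}[Proof of Theorem~\ref{thmE}]
Put $n_i=2\cdot i!$ for $i\geq0$. Take commuting variables $y_i$ for $i\geq0$
and $z_i$ for $i\geq1$, with
\[
\deg y_i=(-n_i,1),\qquad\deg z_i=(2n_i+2n_{i-1},1).
\]
For $i\geq2$, the polynomial $q_i=z_iy_i^2-z_{i-1}y_{i-2}^2$ is homogeneous of
degree $(2n_{i-1},3)$. Let $A$ be the quotient of the polynomial ring by all
the $q_i$, with zero differential.

Use a lexicographic order in which variables of larger index are larger. The
leading monomials $z_iy_i^2$ are pairwise coprime, so the $q_i$ form a
Gr\"obner basis and a regular sequence. The monomials not divisible by any
$z_iy_i^2$ with $i\geq2$ form a basis of $A$.

\emph{The algebra $A$ is locally finite.} Consider a basis monomial of Adams
degree $j$ whose largest index is $i\geq2$. Let $a$ and $b$ be the exponents of
$z_i$ and $y_i$. Then $2a-b\neq0$, since otherwise $z_iy_i^2$ would divide the
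monomial. Its first degree differs from $(2a-b)n_i$ by at most $4jn_{i-1}$, so
it has absolute value at least $(i-4j)n_{i-1}$. In a fixed bidegree, $i$ is
therefore bounded, and there are finitely many basis monomials.

\emph{The Ext-algebra is locally finite.} The algebra $A$ is the union of the
complete intersections $A_l$ defined by the variables and relations of index at
most $l$. Hence $\Tor^A(k,k)=\varinjlim\Tor^{A_l}(k,k)$. By Tate's resolution
\cite{Ta}, $\Tor^{A_l}(k,k)$ is the tensor product of an exterior algebra on
the variables, in homological degree $1$, and a divided power algebra on the
relations, in homological degree $2$.

Assign level $i$ to the generators corresponding to $y_i$, $z_i$ and $q_{i+1}$.
In their first degrees, $n_i$ has coefficient $-1$, $2$ and $2$ respectively.
Consider a basis monomial of Adams degree $j$ and largest level $i\geq2$. The
generator $y_i$ occurs at most once, so the total coefficient of $n_i$ is
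nonzero. The homological degree is at most $j$. So the first degree of the
corresponding class in $HBA_l$ has absolute value at least $(i-5j)n_{i-1}$.
This bounds the dimension of $HBA_l$ in each bidegree independently of $l$.
Hence $HBA$ is locally finite, and so is its dual $\Ext^*_A(k,k)$.

\emph{The algebra $A$ is not a Koszul dual.} For $i\geq1$ put
$c_i=z_iy_i^2y_{i-1}^2$. Since $c_i-c_{i-1}=y_{i-1}^2q_i$, all the $c_i$ are
equal in $A$. They are nonzero, because $c_1$ is a basis monomial. In a
finite-dimensional graded quotient of $A$, the variable $y_i$ vanishes for
large $i$, and therefore $c_1=c_i$ vanishes. By Lemma~\ref{lem-nec}, $A$ is not
isomorphic to the cohomology algebra of any Koszul dual.
\end{proof}

\begin{thebibliography}{LPWZ}

\bibitem[Av]{Av} L.~L. Avramov, \emph{(Contravariant) Koszul duality for DG
algebras}, arXiv:1305.4230.

\bibitem[Bo]{Bo} M.~Booth, \emph{The derived deformation theory of a point},
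Math. Z. \textbf{300} (2022); arXiv:2009.01590.

\bibitem[BGO]{BGO} M.~Booth, I.~Goodbody and S.~Opper, \emph{Reflexive dg
categories in algebra and topology}, arXiv:2506.11213.

\bibitem[Co]{Co} P.~M. Cohn, \emph{Free ideal rings and localization in general
rings}, Cambridge University Press, 2006.

\bibitem[DGI]{DGI} W.~G. Dwyer, J.~P.~C. Greenlees and S.~Iyengar,
\emph{Duality in algebra and topology}, Adv. Math. \textbf{200} (2006),
357--402.

\bibitem[Ef]{Ef} A.~I. Efimov, \emph{Formal completion of a category along a
subcategory}, arXiv:1006.4721.

\bibitem[Fu]{Fu} R.~Fushimi, \emph{Contravariant Koszul duality between
non-positive and positive dg algebras}, arXiv:2409.08842.

\bibitem[Ke]{Ke} B.~Keller, \emph{Introduction to $A$-infinity algebras and
modules}, Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem[Le]{Le} K.~Lef\`evre-Hasegawa, \emph{Sur les
$A_\infty$-cat\'egories}, thesis, Universit\'e Paris 7, 2003.

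\bibitem[LPWZ]{LPWZ} D.-M. Lu, J.~H. Palmieri, Q.-S. Wu and J.~J. Zhang,
\emph{Koszul equivalences in $A_\infty$-algebras}, New York J. Math.
\textbf{14} (2008), 325--378. Statements and numbering are quoted from
arXiv:0710.5492.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Derived algebraic geometry X: Formal moduli
problems}, preprint, 2011.

\bibitem[Mi]{Mi} H.~Minamoto, \emph{Derived bi-duality via homotopy limit},
arXiv:1210.5582.

\bibitem[Ta]{Ta} J.~Tate, \emph{Homology of Noetherian rings and local rings},
Illinois J. Math. \textbf{1} (1957), 14--27.

\end{thebibliography}

\end{document}
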